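# Asymptotic primes and growth of Tor over complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer three questions about the modules $\operatorname{Tor}^A_i(M,N)$, $i\gg0$, over a local complete intersection $A$. First, we determine which sequences of modules occur as $\operatorname{Tor}^A_{2n}(M,N)$. Up to restriction of scalars, they are exactly the sequences $H^0(Y,\mathcal K\otimes\mathcal L^n)$, where $\mathcal K$ is a bounded complex of coherent sheaves and $\mathcal L$ is an arbitrary line bundle on a projective scheme $Y$. Next, we show that the supports of the even and of the odd Tor modules stabilize in codimension at most two, and that this bound is sharp. In general, the asymptotic associated primes can encode any recursively enumerable set. Finally, we settle Dao's question on the complexity of Tor. It is never smaller than the complexity of Ext, and we determine all pairs of values that occur. Already in codimension two, the number of generators of Tor can exceed any prescribed function infinitely often.

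*Keywords:* Asymptotic associated primes; Tor; Complete intersections; Complexity; Sheaf cohomology.

## 1. Introduction

Let $(A,\mathfrak m)$ be a local complete intersection, and let $M,N$ be finitely generated $A$-modules. By a theorem of Gulliksen [Gu], $\operatorname{Ext}^*_A(M,N)$ is, after completion, finitely generated over a polynomial ring in variables of degree two. So in each parity the associated primes of $\operatorname{Ext}^i_A(M,N)$ stabilize, and its number of generators is eventually polynomial in $i$. We take up three corresponding questions for Tor.

**I:** Which sequences of modules occur as Tor? Gulliksen's theory describes the high Tor modules when they have finite length. We give an answer without that hypothesis.

Let $C$ be a regular local ring. Call a sequence $(E_n)$ of $C$-modules *geometric* if there are a projective $C$-scheme $Y$, a line bundle $\mathcal L$ and a bounded complex $\mathcal K$ of coherent sheaves on $Y$ such that
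$$E_n\cong H^0(Y,\mathcal K\otimes\mathcal L^n)\quad\text{for all } n\gg0.$$
Here $H^0$ denotes hypercohomology, and no positivity is required of $\mathcal L$. For example, $H^j(Y,\mathcal F\otimes\mathcal L^n)$ is geometric for every coherent sheaf $\mathcal F$ and every $j$.

**Theorem 1.1** (= 2.5 and 3.4). *Let $C$ be a regular local ring.*

1. *If $A$ is a quotient of $C$ by a regular sequence, then the sequences $\operatorname{Tor}^A_{2n}(M,N)$ and $\operatorname{Tor}^A_{2n+1}(M,N)$ are geometric.*
2. *Conversely, let $(E_n)$ be geometric. There are a local complete intersection $A$ with a surjection $A\to C$, and maximal Cohen–Macaulay (MCM) $A$-modules $M,N$, such that*
$$\operatorname{Tor}^A_{2n}(M,N)\cong E_n\quad\text{for all } n\gg0.$$
*The ring $A$ can be chosen factorial and essentially of finite type over $C$.*

**II:** Do the associated primes of Tor stabilize? Ghosh, Mallick and Puthenpurakal [GMP] proved that, unless the high Tor modules vanish, some prime is associated to $\operatorname{Tor}^A_i(M,N)$ for all large $i$ of one parity. They proved a similar statement for $\operatorname{Tor}^A_i(M,A/I^n)$ when $I$ is principal. Stability was left open, as was the finiteness of the union of the sets of associated primes [Gh, Questions 7.II and 7.III]. Over a hypersurface, Tor is eventually periodic. The next two codimensions behave as follows.

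**Theorem 1.2.**

1. *If $A$ has codimension at most two, then for $l=0,1$ the set $\operatorname{Supp}\operatorname{Tor}^A_{2n+l}(M,N)$ is independent of $n\gg0$.*
2. *Over every field there is a local complete intersection of codimension two with modules $M,N$ for which $\bigcup_i\operatorname{Ass}\operatorname{Tor}^A_i(M,N)$ is infinite.*
3. *Over every field there is a local complete intersection of codimension three with modules $M,N$ such that $\operatorname{Tor}^A_{2n}(M,N)\cong A/\mathfrak p_n$ for $n\gg0$, where the $\mathfrak p_n$ are distinct primes of the same height.*

In higher codimension, Theorem 1.1 leads to Diophantine behaviour.

**Theorem 1.3.** *Each of the following occurs over some local complete intersection essentially of finite type over $\mathbb Q$.*

1. *For $n\gg0$, one has $\operatorname{Tor}^A_{2n}(M,N)=0$ if and only if $n$ is a prime number.*
2. *Given a recursively enumerable set $W\subseteq\mathbb N$, the sets $\operatorname{Ass}\operatorname{Tor}^A_{2n}(M,N)$, $n\gg0$, form an increasing sequence with union $\{\mathfrak p_j:j\in W\}$. Here $\mathfrak p_j$ is the preimage of $(s-jw)$ under a surjection $A\to\mathbb Q[s,w]_{(s,w)}$.*

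Thus, for one fixed pair of modules, no algorithm decides which of the $\mathfrak p_j$ are asymptotic associated primes. The same phenomena occur for $\operatorname{Tor}^A_i(M,A/I^n)$ with $I$ principal; see Remark 3.5.

**III:** How fast does Tor grow? Write $\mu$ for the minimal number of generators. The *complexity* $\operatorname{cx}(M,N)$ is the least integer $b\geqslant0$ such that $\mu(\operatorname{Ext}^i_A(M,N))=O(i^{b-1})$. The *Tor complexity* $\operatorname{tcx}(M,N)$ is defined in the same way using Tor, and is $\infty$ if no such $b$ exists.

Avramov and Buchweitz [AB] showed that one of these is zero if and only if the other is. Dao [D, Theorem 5.4] proved that they agree when the high Tor modules have finite length. He raised the question whether they always agree [D, Remark 5.6].

**Theorem 1.4.**

1. *One always has $\operatorname{cx}(M,N)\leqslant\operatorname{tcx}(M,N)$, with equality if $\operatorname{cx}(M,N)\leqslant1$.*
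2. *Let $k$ be a field and let $2\leqslant c\leqslant e<\infty$. There is a local complete intersection of codimension $c$, essentially of finite type over $k$, with modules satisfying $\operatorname{cx}(M,N)=c$ and $\operatorname{tcx}(M,N)=e$.*
3. *Let $\operatorname{char}k>0$ and $c\geqslant2$, and put*
$$A=k[[a_1,\dots,a_6,x_1,\dots,x_c,y_1,\dots,y_c]]/(x_1y_1,\dots,x_cy_c).$$
*For every function $\phi:\mathbb N\to\mathbb N$ there are $A$-modules with $\operatorname{cx}(M,N)=c$ and $\mu(\operatorname{Tor}^A_i(M,N))>\phi(i)$ for infinitely many $i$.*

So the possible pairs $(\operatorname{cx},\operatorname{tcx})$ are exactly $(0,0)$, $(1,1)$, and $(c,e)$ with $2\leqslant c\leqslant e\leqslant\infty$. We do not decide whether $e=\infty$ occurs in equal characteristic zero.

*Methods and related work:* The passage from modules over a complete intersection to sheaves on projective space is known; see Burke and Walker [BW]. Theorem 1.1(1) is a form of it. Chardin, Ghosh and Nemati [CGN] used the link between Tor and graded local cohomology to show that the regularity of Tor need not be eventually linear.

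For local cohomology itself, infinite sets of associated primes were found by Singh [Si] and Katzman [K], failure of tameness by Cutkosky and Herzog [CH], and nonclosed support by Bhatt and Ma [BM]. The cone construction in Proposition 3.3 is modelled on [CH] and [CCHS].

Under the passage to sheaves, one Tor module collects the cohomology in all degrees of one parity and in infinitely many twists. The main new step is a monad, built from $\Omega_{\mathbb P^2}$, that moves every unwanted group into the opposite parity.

Section 2 contains preliminaries. Section 3 completes the proof of Theorem 1.1. Theorems 1.2 and 1.3 are proved in Section 4, and Theorem 1.4 in Section 5.

## 2. Preliminaries on resolutions and cohomology operators

Modules are finitely generated unless stated otherwise. A complex on a scheme is a bounded complex of coherent sheaves.

**2.1.** Let $B$ be a ring, let $c\geqslant1$, and put $S=B[t_1,\dots,t_c]$. Let $D=\bigoplus_{n\geqslant0}D_n$ be the $S$-module of inverse polynomials. Thus $D_n$ is free over $B$ on the monomials $t^{-\alpha}$ with $|\alpha|=n$, and $t_j$ maps $D_n$ to $D_{n-1}$. For $n\geqslant0$, the only nonzero cohomology of $\mathcal O(-n-c)$ on $\mathbb P^{c-1}_B$ is
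$$H^{c-1}(\mathbb P^{c-1}_B,\mathcal O(-n-c))=D_n.\tag{1}$$
These identifications are compatible with the $t_j$.

**2.2.** Let $A=Q/(f_1,\dots,f_c)$, where $Q$ is regular local and $f_1,\dots,f_c$ is a regular sequence. Let $U$ be a finite $Q$-free resolution of an $A$-module $M$.

By the construction of Shamash and Eisenbud [E1, §7], there are maps $\sigma_\alpha:U_j\to U_{j+2|\alpha|-1}$, with $\sigma_0$ the differential, such that $(\sum\sigma_\alpha t^\alpha)^2=\sum f_jt_j$. Moreover,
$$\Big(A\otimes_QU\otimes_QD,\ \ \sum\sigma_\alpha\otimes t^\alpha\Big)$$
is an $A$-free resolution of $M$. Here $D_n$ is placed in degree $2n$.

Suppose $M=Q/(x)$ for a regular sequence $x$. Then one can take $U$ to be the Koszul complex. The $\sigma_\alpha$ with $|\alpha|=1$ are exterior multiplications by elements whose boundaries are the $f_j$, and the higher $\sigma_\alpha$ are zero. This is Tate's resolution [T].

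**2.3.** Let $(A,\mathfrak m,k)$ be a complete local complete intersection of codimension $c$. Put $\mathscr S=A[t_1,\dots,t_c]$ with $\deg t_j=2$. We use the following facts.

(a) For any $A$-module $X$, not necessarily finitely generated, $\operatorname{Ext}^*_A(M,X)$ is a graded $\mathscr S$-module. The action comes from chain endomorphisms of a free resolution of $M$. If $X$ is finitely generated, then so is this module, and
$$\operatorname{cx}(M,X)=\dim\big(\operatorname{Ext}^*_A(M,X)\otimes_Ak\big)\leqslant c.$$
See [Gu], [E1] and [AB].

(b) One has $\operatorname{cx}(M,N)=\operatorname{cx}(N,M)$. This number is unchanged when $N$ is replaced by a syzygy, by $N/xN$ for an $N$-regular element $x\in\mathfrak m$, or by its Matlis dual if $N$ has finite length. These statements follow from the properties of support varieties in [AB, Theorem 5.6].

(c) One has $\operatorname{Ext}^i_A(M,N)=0$ for $i\gg0$ if and only if $\operatorname{Tor}^A_i(M,N)=0$ for $i\gg0$ [AB, Theorem 6.1].

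Both $\operatorname{cx}$ and $\operatorname{tcx}$ are unchanged by completion.

**Lemma 2.4.** *Let $A$ be a Gorenstein local ring. Let $F$ be a complex of finitely generated free modules with $H_i(F)=0$ for $i\gg0$. Then $F$ agrees in all high degrees with a free resolution of an MCM module.*

*Proof.* For $s\gg0$, the module $\operatorname{coker}(F_{s+1}\to F_s)$ is MCM and is resolved by $F_{\geqslant s}$. Over a Gorenstein ring, every MCM module is an $s$th syzygy of an MCM module. ∎

The following proves Theorem 1.1(1), since the case $c=0$ is trivial.

**Proposition 2.5.** *Let $A$ be as in 2.2, and let $l\in\{0,1\}$. There is a complex $\mathcal K$ on $\mathbb P^{c-1}_A$ such that*
$$\operatorname{Tor}^A_{2n+l}(M,N)\cong H^{c-1}(\mathbb P^{c-1}_A,\mathcal K(-n))\quad\text{for all }n\gg0.$$

*Proof.* For $i\in\mathbb Z$, put
$$\mathcal M_i=\bigoplus_{j\equiv i\ (\mathrm{mod}\ 2)}(U_j\otimes_QN)\otimes_A\mathcal O\big(-\tfrac{i-j}2-c\big).$$
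The expression $\sum\sigma_\alpha t^\alpha$ defines maps $\mathcal M_i\to\mathcal M_{i-1}$. Consecutive maps compose to zero because the $f_j$ kill $N$. Also $\mathcal M_{i+2n}=\mathcal M_i(-n)$.

For $i\gg0$, the sheaf $\mathcal M_i$ has cohomology only in degree $c-1$. By (1), these cohomology modules form the high-degree part of the resolution in 2.2, tensored with $N$. So we may take $\mathcal K=(\mathcal M_{l+1}\to\mathcal M_l\to\mathcal M_{l-1})$, in cohomological degrees $-1,0,1$. ∎

## 3. Realizing sheaf cohomology as Tor

**3.1.** Let $(B,\mathfrak n)$ be a regular local ring, and let $c,h\geqslant1$. Take variables $x_{jl},y_{jl}$ for $1\leqslant j\leqslant c$ and $1\leqslant l\leqslant h$. Put
$$A=A(B,c,h)=B[x,y]_{(\mathfrak n,x,y)}\Big/\Big(\sum_lx_{1l}y_{1l},\ \dots,\ \sum_lx_{cl}y_{cl}\Big),\qquad N=A/(y).$$
This is a complete intersection of codimension $c$. We view $B$-modules as $A$-modules through $B=A/(x,y)$.

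The ring $A$ is regular away from the loci where $x_{jl}=y_{jl}=0$ for some $j$ and all $l$. These loci have codimension $2h-1$. So for $h\geqslant3$ the ring $A$ is factorial, by Grothendieck's theorem [Gr, XI, 3.14].

**Proposition 3.2.** *For every complex $\mathcal F$ on $\mathbb P^{c-1}_B$, there is an MCM $A$-module $M$ such that*
$$\operatorname{Tor}^A_i(M,N)\cong\bigoplus_{2n-j=i}H^j(\mathbb P^{c-1}_B,\mathcal F(-n))\quad\text{for all } i\gg0.$$

*Proof.* The ring $S=B[t]$ is regular. Hence $\mathcal F$ is isomorphic, in the derived category, to the sheafification $\widetilde P$ of a bounded complex $P$ of finitely generated graded free $S$-modules.

Let $T=A\otimes_B\Lambda\otimes_BD$ be Tate's resolution of $A/(x)$, where $\Lambda$ is the exterior algebra on symbols $e_{jl}$. Its differential is the Koszul differential $e_{jl}\mapsto x_{jl}$ plus
$$\sum_j\Big(\sum_ly_{jl}e_{jl}\wedge-\Big)\otimes t_j.\tag{2}$$
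The $t_j$ act on $T$ as commuting chain maps of degree $-2$.

Give an element of $P^j$ of internal degree $w$ the homological degree $-2w-j$. Form $F=P\otimes_ST$ with the tensor product differential. This is a complex of finitely generated free $A$-modules. It has a finite filtration whose quotients are shifts of $T$, so $H_i(F)=0$ for $i\gg0$.

Tensoring with $N$ kills (2). Thus $T\otimes_AN=K(x;N)\otimes_BD$, where $K(x;N)$ is the Koszul complex. The sequence $x$ is $N$-regular and $N/(x)N=B$. We therefore have a quasi-isomorphism $T\otimes_AN\to D$ that is linear over both $A$ and $S$. Since $P$ is bounded and free, it induces a quasi-isomorphism
$$F\otimes_AN\longrightarrow P\otimes_SD.$$

Give $D_n$ internal degree $-n$. The target is the direct sum of its components of fixed internal degree. For $n\gg0$, formula (1) identifies the component of internal degree $-n$ with the complex $H^{c-1}(\widetilde P^{\,\bullet}(-n-c))$. Its $j$th cohomology is $H^{j+c-1}(\mathcal F(-n-c))$, and it sits in homological degree $2n-j$. After reindexing,
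$$H_{i-c-1}(F\otimes_AN)\cong\bigoplus_{2n-j=i}H^j(\mathcal F(-n))\quad\text{for } i\gg0.$$
Now apply Lemma 2.4 to a shift of $F$. ∎

Only negative powers of an ample bundle appear in Proposition 3.2. Enlarging the base ring lets us introduce a second line bundle.

**Proposition 3.3.** *Let $(C,\mathfrak m_C)$ be regular local. Let $Z\to\mathbb P^{c-1}_C$ be a finite morphism, and let $\mathcal G$ be the pullback of $\mathcal O(1)$. Let $\mathcal E$ be a complex on $Z$, and let $\mathcal H$ be a line bundle on $Z$ generated by $g$ sections. Put $B=C[z_1,\dots,z_g]_{(\mathfrak m_C,z)}$.*

*Then there is an MCM module $M$ over $A=A(B,c,h)$ such that, for $i\gg0$, the module $\operatorname{Tor}^A_i(M,N)$ is the localization at $(\mathfrak m_C,z)$ of*
$$\bigoplus_{2n-j=i}\ \bigoplus_{m\geqslant0}H^j(Z,\mathcal E\otimes\mathcal H^m\otimes\mathcal G^{-n}).$$
*This $C[z]$-module is graded by $m$, and the variables act through the given sections.*

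*Proof.* Let $X=\operatorname{Spec}_Z\bigoplus_{m\geqslant0}\mathcal H^m$, with its flat affine projection $\pi:X\to Z$. The sections embed $X$ as a closed subscheme of $Z\times_C\operatorname{Spec}C[z]$. So $X$ is finite over $\mathbb P^{c-1}_{C[z]}$, and $\mathcal O(1)$ pulls back to $\pi^*\mathcal G$. Moreover,
$$H^j(X,\pi^*(\mathcal E\otimes\mathcal G^{-n}))=\bigoplus_{m\geqslant0}H^j(Z,\mathcal E\otimes\mathcal H^m\otimes\mathcal G^{-n}).$$
Push $\pi^*\mathcal E$ forward, localize the base, and apply Proposition 3.2. ∎

We now prove the main result.

**Theorem 3.4.** *Let $(E_n)$ be a geometric sequence over $C$, and let $h\geqslant1$. There are a ring $A=A(B,c,h)$, with $B$ as in Proposition 3.3, and an MCM $A$-module $M$ such that $\operatorname{Tor}^A_{2n}(M,N)\cong E_n$ for $n\gg0$.*

*Proof.* Let $E_n\cong H^0(Y,\mathcal K\otimes\mathcal L^n)$ for $n\gg0$.

*Step 1: reduction to three sums of line bundles.* Write $\mathcal L=\mathcal L_1\otimes\mathcal L_2^{-1}$ with $\mathcal L_1$ and $\mathcal L_2$ very ample. These bundles embed $Y$ in $\mathbb P^a_C\times_C\mathbb P^b_C$. By enlarging the projective spaces, we arrange that $a$ and $b$ are positive and even. After pushing $\mathcal K$ forward, we may assume that $Y$ is this product and that $\mathcal L=\mathcal O(1,-1)$.

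Resolve $\mathcal K$ by a bounded above complex of finite sums of line bundles $\mathcal O(u,v)$. Terms in degrees below $-a-b-1$ do not affect $H^0$ of any twist, so we drop them. For $n\gg0$, each remaining term tensored with $\mathcal L^n$ has cohomology only in degree $b$. Let
$$\mathcal P'\xrightarrow{d'}\mathcal P\xrightarrow{d''}\mathcal P''$$
be the terms in degrees $-b-1,-b,-b+1$. For $n\gg0$, the module $E_n$ is then the middle homology of
$$H^b(\mathcal P'\otimes\mathcal L^n)\to H^b(\mathcal P\otimes\mathcal L^n)\to H^b(\mathcal P''\otimes\mathcal L^n).\tag{3}$$
Since $a$ and $b$ are even, the cohomology of every $\mathcal O(u,v)$ is $C$-free and lies in even degrees.

*Step 2: the monad.* Let $\Omega$ be the cotangent bundle of $\mathbb P^2_C$. Consider the exact sequences
$$0\to\Omega\xrightarrow{\iota}\mathcal O(-1)^3\to\mathcal O\to0,\qquad 0\to\mathcal O(-3)\to\mathcal O(-2)^3\xrightarrow{\varpi}\Omega\to0.$$
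They give the following facts.

- The bundles $\mathcal O(-1)$ and $\mathcal O(-2)$ have no cohomology. The only cohomology of $\Omega$ is $H^1(\Omega)=C$.
- If $\nu\neq0$, then $H^1(\Omega(\nu))=0$. On $H^0$ and on $H^2$, the map $\iota(\nu)$ is injective and the map $\varpi(\nu)$ is surjective.

On $Z=Y\times_C\mathbb P^2_C$, let $\mathcal E$ be the following complex, in degrees $-1,0,1$:
$$\mathcal P'\boxtimes\Omega\longrightarrow(\mathcal P\boxtimes\Omega)\oplus(\mathcal P'\boxtimes\mathcal O(-1)^3)\oplus(\mathcal P''\boxtimes\mathcal O(-2)^3)\longrightarrow\mathcal P''\boxtimes\Omega.$$
The first map has components $(d'\boxtimes1,\ 1\boxtimes\iota,\ 0)$. The second has components $(d''\boxtimes1,\ 0,\ 1\boxtimes\varpi)$. Their composite is zero.

Put $\mathcal H=\mathcal O(2,1,1)$ and $\mathcal G=\mathcal O(1,2,1)$. Both are very ample, and
$$\mathcal H^m\otimes\mathcal G^{-n}=\mathcal L^n\otimes\mathcal H^{\nu},\qquad\text{where }\nu=m-n.$$

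*Step 3: the odd cohomology.* We compute $H^*(Z,\mathcal E\otimes\mathcal L^n\otimes\mathcal H^\nu)$ by the spectral sequence whose first page consists of the cohomology of the three terms. The Künneth formula applies because the cohomology of each factor on $Y$ is free.

Suppose that $\nu\neq0$. Only even rows of the first page are nonzero. In each row, the first map is injective because its component $1\boxtimes\iota$ is injective. The second map is surjective because its component $1\boxtimes\varpi$ is surjective. So the second page is concentrated in column $0$ and in even rows. Hence all odd cohomology vanishes.

Suppose that $\nu=0$ and $n\gg0$. The two added summands have no cohomology. The only nonzero row is row $b+1$, and it is the complex (3). So the cohomology lies in degrees $b,b+1,b+2$. The only odd one of these is $b+1$, and the cohomology there is $E_n$.

*Step 4: conclusion.* Embed $Z$ in a projective space by $\mathcal G$, and apply Proposition 3.3 to $\mathcal E[b+1]$. By Step 3, for $n\gg0$ the only nonzero summand in homological degree $2n$ has $j=0$ and $m=n$. That summand is $E_n$.

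This graded $C[z]$-module is concentrated in one degree, so the variables $z$ act on it as zero. In particular, localization does not change it. ∎

*Proof of Theorem 1.1(2).* Take $h=3$ in Theorem 3.4. By Lemma 2.4, we can replace $N$ by an MCM module without changing the high Tor modules. ∎

**Remark 3.5.** Take $h=1$, and let $I$ be the principal ideal generated by $x_{11}\cdots x_{c1}$. The annihilator of $I^n$ is $(y)$, so $I^n\cong N$ for every $n\geqslant1$. Therefore
$$\operatorname{Tor}^A_{i+1}(M,A/I^n)\cong\operatorname{Tor}^A_i(M,N)\quad\text{for all } i,n\geqslant1.$$
So the results of this section also apply to the modules $\operatorname{Tor}^A_i(M,A/I^n)$ studied in [GMP].

## 4. On the sets $\operatorname{Ass}\operatorname{Tor}^A_i(M,N)$

### 4.1. Stability of supports in codimension two

The argument below is close to those of Brodmann and Hellus [BH] and of Rotthaus and Şega [RS] for graded local cohomology.

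*Proof of Theorem 1.2(1).* Supports over $A$ are contractions of supports over $\widehat A$. So we may assume that $A=Q/(f_1,f_2)$ as in 2.2. If the codimension is less than two, we adjoin variables to $Q$ and include them among the $f_j$.

Let $\mathcal K$ be as in Proposition 2.5, with cohomology sheaves $\mathcal K_j$. For $n\gg0$ there is an exact sequence
$$0\to H^1(\mathcal K_0(-n))\to\operatorname{Tor}^A_{2n+l}(M,N)\to H^0(\mathcal K_1(-n))\to0.$$
It thus suffices to show that $\operatorname{Supp}H^j(\mathcal F(-n))$ stabilizes, for every coherent sheaf $\mathcal F$ on $\mathbb P^1_A$ and $j=0,1$.

The Koszul sequence
$$0\to\mathcal F(-n-2)\to\mathcal F(-n-1)^2\to\mathcal F(-n)\to0$$
shows that the supports of $H^0(\mathcal F(-n))$ decrease with $n$. They are closed, so they stabilize.

The same sequence shows that the supports of $H^1(\mathcal F(-n))$ increase. Top cohomology commutes with base change. By Nakayama's lemma, a prime $\mathfrak p$ therefore lies in one of these supports if and only if $\operatorname{Supp}\mathcal F$ contains the whole fibre over $\mathfrak p$. Such primes form a closed set, by semicontinuity of fibre dimension. Its finitely many minimal elements all appear by some finite stage, and the chain is constant from that stage on. ∎

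### 4.2. Exponential polynomials as Tor

Let $C$ be regular local. An *exponential polynomial* on $\mathbb N^r$ is a $C$-linear combination of functions
$$m\longmapsto\prod_{l=1}^r\binom{m_l}{j_l}\gamma_l^{m_l},\qquad\text{with } j_l\in\mathbb N\text{ and }\gamma_l\in C^\times.$$
All polynomials with coefficients in $C$ are of this form. Fix a matrix $\Psi(m):C^q\to C^{q'}$ of exponential polynomials, with $q\geqslant1$.

**Lemma 4.1.** *There are a finite morphism $Z\to\mathbb P^1_C$, a coherent sheaf $\mathcal E$ on $Z$, and line bundles $\mathcal L_1,\dots,\mathcal L_r$ on $Z$ with the following properties. Each $\mathcal L_l(1)$ is generated by two sections. For $m\in\mathbb N^r$, the sheaf $\mathcal E_m=\mathcal E\otimes\mathcal L_1^{m_1}\otimes\cdots\otimes\mathcal L_r^{m_r}$ satisfies*
$$H^0(\mathcal E_m)\cong\ker\Psi(m),\qquad H^1(\mathcal E_m)\cong\operatorname{coker}\Psi(m),$$
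$$H^0(\mathcal E_m(\nu))=0\ \text{ for }\nu<0,\qquad H^1(\mathcal E_m(\nu))=0\ \text{ for }\nu>0.$$

*Proof.* We first find a finite free commutative $C$-algebra $R$, units $\alpha_1,\dots,\alpha_r\in R$, and a surjective $C$-linear map $\lambda:R^q\to C^{q'}$ such that
$$\Psi(m)v=\lambda(\alpha^mv)\quad\text{for } v\in C^q.$$
In a truncated polynomial ring $C[\epsilon_1,\dots,\epsilon_r]/(\epsilon)^s$, the coefficients of $\prod_l(\gamma_l(1+\epsilon_l))^{m_l}$ are the basic functions displayed above. So a finite product of such rings gives $R$, $\alpha$ and $\lambda$, except for surjectivity.

To make $\lambda$ surjective, adjoin a further factor $R'=C^{q'+1}$ on which every $\alpha_l$ is $1$. On $(R')^q$, let $\lambda$ be the first projection followed by $R'\to R'/C\cdot1\cong C^{q'}$. This does not change $\lambda(\alpha^mv)$.

Put $\mathcal R=R\otimes_C\mathcal O_{\mathbb P^1_C}$. Evaluation along the sections $0$ and $\infty$ defines subsheaves
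$$\begin{aligned}
\mathcal O_Z&=\{f\in\mathcal R:\ f(0)\in C,\ f(\infty)\in C\},\\
\mathcal L_l&=\{f\in\mathcal R:\ f(0)\in C,\ \alpha_lf(\infty)\in C\},\\
\mathcal E&=\{f\in\mathcal R^q:\ f(0)\in C^q,\ \lambda(f(\infty))=0\}.
\end{aligned}$$
The first is a coherent sheaf of algebras. It defines $Z$, and the other two are modules over it.

The sheaf $\mathcal L_l$ equals $\mathcal O_Z$ away from $\infty$ and equals $\alpha_l^{-1}\mathcal O_Z$ away from $0$. So it is invertible. If $X_0$ and $X_1$ are the coordinates vanishing at $\infty$ and $0$ respectively, then $X_0$ and $\alpha_l^{-1}X_1$ generate $\mathcal L_l(1)$.

There is an exact sequence
$$0\to\mathcal E_m\to\mathcal R^q\to(R/C)^q\oplus C^{q'}\to0,\qquad f\mapsto\big(\overline{f(0)},\ \lambda(\alpha^mf(\infty))\big).$$
Its last term is supported on $0$ and $\infty$. We have $H^0(\mathcal R^q)=R^q$ and $H^1(\mathcal R^q)=0$. Cancelling $(R/C)^q$ in the cohomology sequence gives the first two formulas.

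For $\nu<0$, the sheaf $\mathcal R^q(\nu)$ has no sections. For $\nu>0$, it has no $H^1$, and its sections take arbitrary pairs of values at $0$ and $\infty$. This gives the last two formulas. ∎

**Theorem 4.2.** *Each of the following holds, for all $n\gg0$, over a suitable ring $A=A(B,c,h)$ with $B$ as in Proposition 3.3, for a suitable module $M$.*

1. *$\operatorname{Tor}^A_{2n}(M,N)\cong\bigoplus_{|m|=n}\operatorname{coker}\Psi(m)$.*
2. *If $r=1$, then $\operatorname{Tor}^A_{2n}(M,N)\cong\operatorname{coker}\Psi(n)$, with $c=3$.*
3. *If $r=1$, then $\ker\Psi(n)$ is a quotient of $\operatorname{Tor}^A_{2n}(M,N)$, and $\operatorname{coker}\Psi(n)$ is a submodule of $\operatorname{Tor}^A_{2n-1}(M,N)$. Here $c\geqslant2$ may be prescribed, and $B=C[z_1,z_2]_{(\mathfrak m_C,z)}$.*

*Proof.* We use the data of Lemma 4.1.

(1) Let $Y=\operatorname{Proj}_Z\operatorname{Sym}(\mathcal L_1\oplus\cdots\oplus\mathcal L_r)$, with projection $\pi$. For $n\geqslant0$,
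$$H^1(Y,\pi^*\mathcal E\otimes\mathcal O_Y(n))=\bigoplus_{|m|=n}H^1(Z,\mathcal E_m).$$
So the sequence in (1) is geometric, and Theorem 3.4 applies.

(2) The composite $Z\times_C\mathbb P^1\to\mathbb P^1\times\mathbb P^1\to\operatorname{Sym}^2\mathbb P^1=\mathbb P^2$ is finite. It pulls $\mathcal O(1)$ back to $\mathcal G=\mathcal O(1)\boxtimes\mathcal O(1)$. Put $\mathcal H=\mathcal L_1(1)\boxtimes\mathcal O(1)$ and $\nu=m-n$. Then
$$(\mathcal E\boxtimes\mathcal O)\otimes\mathcal H^m\otimes\mathcal G^{-n}=\mathcal E_m(\nu)\boxtimes\mathcal O(\nu).$$
By the Künneth formula, this sheaf has only $H^0$ when $\nu>0$ and only $H^2$ when $\nu<0$. When $\nu=0$, its $H^1$ is $\operatorname{coker}\Psi(n)$. Apply Proposition 3.3 to $(\mathcal E\boxtimes\mathcal O)[1]$.

(3) Compose $Z\to\mathbb P^1_C$ with a linear embedding into $\mathbb P^{c-1}_C$. Apply Proposition 3.3 to $\mathcal E$, with $\mathcal H=\mathcal L_1(1)$. The modules $\operatorname{Tor}_{2n}$ and $\operatorname{Tor}_{2n-1}$ are the localizations of
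$$\bigoplus_{m\geqslant n}H^0(\mathcal E_m(m-n))\qquad\text{and}\qquad\bigoplus_{0\leqslant m\leqslant n}H^1(\mathcal E_m(m-n)),$$
respectively. The lowest component of the first is a quotient, and it equals $\ker\Psi(n)$. The highest component of the second is a submodule, and it equals $\operatorname{coker}\Psi(n)$. ∎

*Proof of Theorem 1.2(2) and (3).* Take $C=k[s,w]_{(s,w)}$ and $\Psi(n)=(1+s)^n-(1+w)$. The elements $\Psi(n)$ generate pairwise distinct height one primes of $C$. Apply Theorem 4.2(3) with $c=2$, and Theorem 4.2(2). ∎

*Proof of Theorem 1.3.* (1) Take $C=\mathbb Q$ and
$$\Psi(m_1,m_2,m_3)=(m_1+2)(m_2+2)-(m_1+m_2+m_3).$$
Its zeros with $|m|=n$ correspond to the ordered factorizations of $n$ into two factors greater than one. Apply Theorem 4.2(1).

(2) By the Davis–Putnam–Robinson–Matiyasevich theorem [M], there is an integer polynomial $P(m_1,\dots,m_{r-1})$ such that $W$ is the set of first coordinates of the zeros of $P$ in $\mathbb N^{r-1}$. Take $C=\mathbb Q[s,w]_{(s,w)}$ and the $1\times2$ matrix
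$$\Psi(m_1,\dots,m_r)=\big(P(m_1,\dots,m_{r-1}),\ \ s-m_1w\big).$$
Its cokernel is $C/(s-m_1w)$ at a zero of $P$, and is zero elsewhere. By Theorem 4.2(1), for $n\gg0$,
$$\operatorname{Ass}\operatorname{Tor}^A_{2n}(M,N)=\{\mathfrak p_{m_1}:\ P(m_1,\dots,m_{r-1})=0,\ \ m_1+\cdots+m_{r-1}\leqslant n\}.$$
The assertion follows. ∎

## 5. Complexity of Tor

### 5.1. The lower bound

*Proof of Theorem 1.4(1).* We may assume that $A$ is complete. Put $r=\operatorname{cx}(M,N)$. The case $r=0$ is 2.3(c), so let $r\geqslant1$.

After passing to a syzygy, we may assume that $N$ is MCM. Let $x_1,\dots,x_d$ be a system of parameters, and put $N_j=N/(x_1,\dots,x_j)N$. Write $(-)^\vee$ for Matlis duality, and consider the graded $\mathscr S$-modules
$$\mathbb E(X)=\operatorname{Ext}^*_A(M,X^\vee)=\bigoplus_i\operatorname{Tor}^A_i(M,X)^\vee.$$

By 2.3(a) and (b), the module $\mathbb E(N_d)$ is finitely generated of dimension $r$, and it is killed by a power of $\mathfrak m$. Choose a homogeneous prime $\mathfrak P$ in its support with $\dim\mathscr S/\mathfrak P=r$. This prime contains $\mathfrak m$.

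The exact sequences $0\to N_j\xrightarrow{x_{j+1}}N_j\to N_{j+1}\to0$ show that $\mathbb E(N_j)_{\mathfrak P}=0$ implies $\mathbb E(N_{j+1})_{\mathfrak P}=0$. Hence $\mathbb E(N)_{\mathfrak P}\neq0$. So there is a homogeneous element $\xi\in\mathbb E(N)$, say of degree $i_0$, whose annihilator lies in $\mathfrak P$.

Each component of $\mathbb E(N)$ is Artinian, so $\mathfrak m^s\xi=0$ for some $s$. The submodule $\mathscr S\xi$ is therefore killed by $\mathfrak m^s$. It maps onto a shift of $\mathscr S/\mathfrak P$, whose component of degree $2n$ has dimension at least $\binom{n+r-1}{r-1}$ over $k$. Writing $T_n=\operatorname{Tor}^A_{i_0+2n}(M,N)$ and $\ell$ for length, we get
$$\ell(A/\mathfrak m^s)\,\mu(T_n)\ \geqslant\ \ell(T_n/\mathfrak m^sT_n)\ =\ \ell\big(0:_{T_n^\vee}\mathfrak m^s\big)\ \geqslant\ \binom{n+r-1}{r-1}.$$
Thus $\operatorname{tcx}(M,N)\geqslant r$.

Now let $r=1$, and put $E=\operatorname{Ext}^*_A(M,N)$. Choose a homogeneous $\chi\in\mathscr S$, of degree $2b>0$, that is a parameter on $E\otimes_Ak$. By Nakayama's lemma, $E/\chi E$ vanishes in high degrees. The module $(0:_E\chi)$ is finitely generated, and its support is contained in that of $E/\chi E$. So it also vanishes in high degrees.

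Represent $\chi$ by a chain endomorphism of a free resolution of $M$, and let $F$ be its cone. Then $F$ and $\operatorname{Hom}_A(F,N)$ are exact in high degrees. By Lemma 2.4 and 2.3(c), so is $F\otimes_AN$. Hence $\operatorname{Tor}^A_{i+2b}(M,N)\cong\operatorname{Tor}^A_i(M,N)$ for $i\gg0$, and $\operatorname{tcx}(M,N)=1$. ∎

### 5.2. Realizing the remaining values

Let $A=A(B,c,1)$ and $N=A/(y)$, and let $k$ be the residue field. Tate's resolution of $N$ is minimal, with Poincaré series $(1-z)^{-c}$. So $\operatorname{tcx}(k,N)=c$, and $\operatorname{cx}(k,N)=c$ by 2.3(b). Consequently, for every $A$-module $M$,
$$\operatorname{cx}(M\oplus k,N)=c,\qquad\operatorname{tcx}(M\oplus k,N)=\max\{c,\operatorname{tcx}(M,N)\}.\tag{4}$$

*Proof of Theorem 1.4(2).* Let $B=k[a_0,\dots,a_e]_{(a)}$. Let $X\subset\mathbb P^1_B$ be defined by the generic binary form $\sum_ja_jt_1^jt_2^{e-j}$. For $n\geqslant2$ there is an exact sequence
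$$0\to H^0(\mathcal O_X(-n))\to B^{n+e-1}\xrightarrow{\ \varphi\ }B^{n-1}\to H^1(\mathcal O_X(-n))\to0.$$
The entries of $\varphi$ lie in the maximal ideal.

The scheme $X$ is finite over the punctured spectrum of $B$, so $\operatorname{coker}\varphi$ has finite length. The ideal of maximal minors of $\varphi$ therefore has grade $e+1=(n+e-1)-(n-1)+1$. By [E2, Theorem A2.10], the Buchsbaum–Rim complex
$$\cdots\to\textstyle\bigwedge^nB^{n+e-1}\to B^{n+e-1}\to B^{n-1}$$
is a free resolution of $\operatorname{coker}\varphi$. It is minimal.

Embed $\mathbb P^1_B$ linearly in $\mathbb P^{c-1}_B$, and apply Proposition 3.2 to $\mathcal O_X$. For $n\gg0$ we obtain
$$\mu(\operatorname{Tor}^A_{2n}(M,N))=\binom{n+e-1}{e-1},\qquad\mu(\operatorname{Tor}^A_{2n-1}(M,N))=n-1.$$
So $\operatorname{tcx}(M,N)=e$. By (4), the pair $(M\oplus k,N)$ has the required properties. ∎

For the last part we combine a $p$-adic Liouville number with a standard property of the quadric cone.

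**Lemma 5.1.** *Let $C=k[[s,w,u,v]]$ and $\rho\geqslant1$. The module of relations on $s^\rho,\ w^\rho,\ su-wv$ needs at least $\rho+1$ generators.*

*Proof.* Put $R=C/(su-wv)$. Projection to the first coordinate maps the module of relations onto $J=(w^\rho R:_Rs^\rho)$. This ideal is generated by homogeneous elements.

Use the Segre embedding $s=\xi_1\eta_1$, $w=\xi_1\eta_2$, $v=\xi_2\eta_1$, $u=\xi_2\eta_2$. The image of every element of $J$ is divisible by $\eta_2^\rho$. So $J$ contains no nonzero form of degree less than $\rho$.

On the other hand, $u^jw^{\rho-j}s^\rho=w^\rho v^js^{\rho-j}$. So $J$ contains the $\rho+1$ linearly independent forms $u^jw^{\rho-j}$, $0\leqslant j\leqslant\rho$, of degree $\rho$. They are part of a minimal generating set. ∎

*Proof of Theorem 1.4(3).* Let $p=\operatorname{char}k$. Choose integers $0\leqslant\kappa_1<\kappa_2<\cdots$ recursively so that
$$p^{\kappa_{j+1}}>\phi(2n_j),\qquad\text{where } n_j=p^{\kappa_1}+\cdots+p^{\kappa_j}.$$
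Put $\theta=\sum_jp^{\kappa_j}\in\mathbb Z_p$. The power series $(1+s)^\theta\in\mathbb F_p[[s]]$ is well defined. Over $C=k[[s,w,u,v]]$, consider the matrix of exponential polynomials
$$\Psi(n)=\big((1+s)^n-(1+s)^\theta,\ \ (1+w)^n-(1+w)^\theta,\ \ su-wv\big).$$

The difference $n_j-\theta$ is a $p$-adic unit times $\rho=p^{\kappa_{j+1}}$. Hence the first two entries of $\Psi(n_j)$ are unit multiples of $s^\rho$ and $w^\rho$. By Lemma 5.1, $\mu(\ker\Psi(n_j))>\phi(2n_j)$.

Theorem 4.2(3), with $h=1$, now gives a module $M$ over $A(B,c,1)$ such that
$$\mu(\operatorname{Tor}^A_{2n_j}(M,N))>\phi(2n_j)\quad\text{for all } j\gg0.$$
Here $B=C[z_1,z_2]_{(\mathfrak m_C,z)}$, so the completion of $A(B,c,1)$ is the ring in the statement. Replace $M$ by $M\oplus k$, use (4), and complete. ∎
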